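\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}\newcommand{\ep}{\varepsilon}\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}\newcommand{\Ch}{\mathfrak C}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\hgt}{\operatorname{ht}}

\title[Growth of difference spherical functions]
{Growth and classical limit of difference spherical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
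\setcounter{section}{-1}

\section{Introduction}

This paper describes Cherednik's global $q,t$-spherical function $\Psi(x,\la)$ and its $q$-Whittaker limit \cite{C1,C2} at infinity, for any reduced root system. We prove a $q,t$-Harish-Chandra formula with no restriction on the direction, on the spectral parameter $\la$, or on the multiplicities $k$. We also prove that the classical limit of $\Psi$ is the Heckman--Opdam hypergeometric function.

\subsection{Results and applications}
Theorem 4.2 of \cite{C2} gives the leading term of $\Psi$ when $x$ moves away from all walls, $\Re\la$ is regular, and $k$ avoids the singular values. For $k>0$, Stokman \cite{S1} completed it to a $c$-function expansion. The terms of that expansion have poles near the walls and at resonant $\la$, and the theory of resonances is described as incomplete in \cite{C3}.

Theorem \ref{MAIN} is one asymptotic formula, with an exponentially small error, valid for all complex $x,\la,k$ and uniform in $x$ and $\la$ together. Its main term is built from the global function of a Levi subsystem, as was expected in \cite[\S4.4]{C2}. Theorem \ref{WHIT} does the same for the Whittaker function, for $x$ in any chamber.

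Theorem \ref{LIMIT} gives the limit $q\to1$ for all complex $\la,k$. For the weight lattice, it holds in the whole tube $|\Im(z,\al)|<2\pi$. Such a limit is stated without proof in \cite[Theorem 4.5]{C2}. It is treated formally in \cite{S1}, where a rigorous proof is recorded only for $A_1$ \cite{K}. McSwiggen and Sahi \cite{MS} recently obtained the Opdam--Cherednik kernel, for $k>0$ and real argument, as a limit of Macdonald polynomials of growing degree.

\subsection{Growth estimates}
For $k>0$ and all real dominant $x,\la$, we show that
$$
\Psi(x,\la)\ \asymp\ q^{-|x+\la-\rho_k|^2/2}\prod_{\al>0}
\frac{(1+(x,\al))\,(1+(\la,\al))}{1+(x,\al)(\la,\al)}\,,
$$
where $\asymp$ means that the ratio lies between two positive constants. The upper bound holds for all complex $x,\la,k$, with real parts taken on the right. As an application we find the bounded spherical functions (Corollary \ref{HJ}). See \cite{HJ,NPP} for the differential theory, and \cite{GS} for an estimate of this shape for complex groups.

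\subsection{Our approach}
The inputs are Stokman's theorems for $k>0$ and the Ram--Yip formula. We first extend Stokman's theorems to all $k$. We then show that the Macdonald polynomials are exponentially localized in the basis of Weyl characters, uniformly in the degree, and find their limits along every face of the chamber. The orthogonality argument used there extends that of \cite{Ru,vD} for the open chamber. The classical limit combines a Gangolli-type estimate, uniform in $q$, with a subharmonicity argument near the walls.

\subsection{The setting of the paper}
As in \cite{C2}, we consider the symmetric theory for twisted reduced affine root systems, with $0<q<1$. The constants in the growth estimates depend on $q$; we do not prove a version uniform as $q\to1$. The lower bounds are for real arguments and $k>0$ or $t=0$.

\section{Macdonald polynomials}

\subsection{Notations}
Let $R\subset\R^n$ be a reduced irreducible root system, with $(\al,\al)=2$ for short roots. The symbols $W,R_+,\al_i,\om_i,\rho,Q,P,Q_+,P_+$ and the height $\hgt$ have their usual meaning. We put $N=|R_+|$ and write $c\le b$ if $b-c\in Q_+$. Fix a lattice $Q\subset B\subset P$ with dual $B^*$, and let $B_+=B\cap P_+$. The closed dominant chamber is $\Ch$. For $x\in\C^n$ put $x^\circ=\Re x$ and $x_i=(x,\al_i^\vee)$.

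Let $k\in\C^r$, where $r$ is the number of root lengths. Set
\begin{gather*}
q=e^{-\ep},\quad q_\al=q^{(\al,\al)/2},\quad t_\al=q_\al^{k_\al},\quad
\rho_k=\tfrac12\sum_{\al>0}k_\al\al,\\
e_b(x)=q^{-(b,x)},\qquad \xi_\al=q^{(\rho_k,\al)},\qquad (a;q)=\prod_{j\ge0}(1-aq^j).
\end{gather*}
For $\al>0$, both $\xi_\al$ and $\xi_\al/t_\al$ are monomials in $t$ with nonnegative exponents. We write $k>0$ if all $k_\al>0$. Let $Z$ be the union of the hypersurfaces
$$
q_\al^j\xi_\al=\pm1,\qquad q_\al^j\xi_\al t_\al=1,\qquad q_\al^{j+1}\xi_\al=t_\al
\qquad(\al>0,\ j\ge0)
$$
in the space of $t$ (or of $k$). It is locally finite and does not meet the set where all $|t_\al|<1$. We need the products
\begin{gather*}
D=\prod_{\al>0}(1-e_{-\al}),\qquad
U=\prod_{\al>0}\frac{(t_\al e_{-\al};q_\al)}{(q_\al e_{-\al};q_\al)},\qquad
\si=\frac UD,\qquad A=e_\rho D,\\
h_b=\prod_{\al>0}\frac{(t_\al y_\al;q_\al)\,(q_\al t_\al^{-1}y_\al;q_\al)}
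{(y_\al;q_\al)\,(q_\al y_\al;q_\al)},\qquad y_\al=q^{(b+\rho_k,\al)}.
\end{gather*}
Here $\si$ is the $q,t$-analog of the $c$-function.

A subset $I\subset\{1,\dots,n\}$ defines a Levi subsystem $R_I$, with Weyl group $W_I$ and root lattice $Q_I$. For a product over $R_+$, the subscript $I$ denotes its part over $R_+\cap R_I$, and the superscript $I$ denotes the remaining part. A vector $y$ is \emph{$I$-dominant} if $y_i\ge0$ for $i\in I$. We put $m_I(y)=\min_{i\notin I}y_i$. When $I=\{1,\dots,n\}$, the subscript is omitted. The letters $C,\ka$ denote positive constants, which may change from line to line.

\subsection{The polynomials}
For $I$-dominant $b\in P$, let $\chi_{I,b}$ be the Weyl character and $P_{I,b}$ the monic Macdonald polynomial of $R_I$ with highest weight $b$. Let $*$ send $e_c$ to $e_{-c}$. For $k>0$, the $P_{I,b}$ are obtained by triangular orthogonalization of the $\chi_{I,b}$ with the weight $D_ID_I^*/U_IU_I^*$ on the compact torus, and they are pairwise orthogonal \cite{M}. A bar denotes the value at $t=0$.

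We use the Ram--Yip formula \cite{RY} (see \cite{OS} for the twisted case and unequal parameters) in the form
\begin{equation}\label{ry}
P_b=\sum_{\mathbf p}\tau_{\mathbf p}\,e_{\mathrm{wt}(\mathbf p)}
\prod_{\text{folds }j\text{ of }\mathbf p}
\frac{t_j^{-1/2}(1-t_j)\,y_j^{\eta_j}}{1-y_j}\,.
\end{equation}
The sum is over at most $C^{1+|b|}$ alcove walks, independent of $q,t$. Each has at most $C|b|$ folds, and $|\mathrm{wt}(\mathbf p)|\le|b|$. The factor $\tau_{\mathbf p}$ belongs to a finite set of Laurent monomials in $t^{1/2}$ that does not depend on $b$. For each fold, $t_j$ is one of the $t_\al$, $\eta_j\in\{0,1\}$, and $y_j=q_\al^l\xi_\al$ with $\al>0$, $l\ge1$. In particular, the poles of $P_b$ in $t\in(\C^*)^r$ lie in $Z$.

\begin{lemma}\label{POS}
If $k>0$, then $P_b\ge(1-\max t_\al)^C\chi_b$ coefficientwise, with $C$ depending only on $R$. Hence also $\overline P_b\ge\chi_b$.
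\end{lemma}

\begin{proof}
All terms of (\ref{ry}) are positive. As $q\to0$ with $t$ fixed, the walks with all $\eta_j=0$ survive. Their coefficients become $t^{a(\mathbf p)}\prod(1-t_j)$, where $t^{a(\mathbf p)}=\tau_{\mathbf p}\prod t_j^{-1/2}$. The further limit $t\to0$ is $\chi_b$. By positivity, no exponent in $a(\mathbf p)$ is negative, and the monomials $e_{\mathrm{wt}(\mathbf p)}$ of the surviving walks with $a(\mathbf p)=0$ sum to $\chi_b$. These walks have a bounded number of folds, since $\tau_{\mathbf p}$ lies in a finite set. Keep only them in (\ref{ry}).
\end{proof}

\subsection{Weyl characters}
For $b\in\R^n$ and $x\in\Ch$, put
$$
p(b,x)=\prod_{\al>0}\min\Bigl(1+|(b,\al)|,\ 1+\frac1{(x,\al)}\Bigr).
$$
Clearly,
\begin{equation}\label{slow}
p(b,x)\le C(1+|b-b'|)^N\,p(b',x).
\end{equation}

\begin{lemma}\label{CHAR}
Uniformly in $I$-dominant $b\in P$ and $x\in\Ch$, we have $\chi_{I,b}(x)\asymp e_b(x)\,p_I(b,x)$.
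\end{lemma}

\begin{proof}
We use induction on $|I|$. Choose $i\in I$ with $s=b_i$ maximal, and let $I'=I\setminus\{i\}$. Let $\Sigma$ be the set of positive roots in $R_I\setminus R_{I'}$. Then $(b,\al)\asymp s$ for $\al\in\Sigma$.

The irreducible module is a quotient of the parabolic Verma module with character $\chi_{I',b}\prod_{\al\in\Sigma}(1-e_{-\al})^{-1}$. Call the coefficient of $\al_i$ in $b-\mu$ the depth of a weight $\mu$. The kernel is generated by $f_i^{s+1}$ applied to the highest vector, so it lies in depth greater than $s$. The irreducible module lies in depth at most $Cs$. Thus, coefficientwise,
$$
\chi_{I',b}\prod_{\al\in\Sigma}\ \sum_{0\le j\le s/C}e_{-j\al}\ \le\ \chi_{I,b}\ \le\
\chi_{I',b}\prod_{\al\in\Sigma}\ \sum_{0\le j\le Cs}e_{-j\al}.
$$
At $x$, each inner sum is $\asymp\min(1+s,\,1+1/(x,\al))$.
\end{proof}

\section{Spherical and Whittaker functions}

\subsection{Global functions}
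The theta function $\theta=\sum_{b\in B}q^{|b|^2/2}e_b$ satisfies $\theta(x+c)=q^{-|c|^2/2}e_c(x)\theta(x)$ for $c\in B$. Summing over $I$-dominant $b\in B$, define
\begin{align}
\Psi_I(x,\la)&=\sum_b q^{|b|^2/2+(b,\rho_k)}\,h_{I,b}\,P_{I,b}(x)P_{I,b}(\la),\label{psi}\\
\widetilde\Psi_I(x,\la)&=\sum_b q^{|b|^2/2}\,\overline h_{I,b}\,e_b(x)\overline P_{I,b}(\la).\notag
\end{align}
By (\ref{ry}), the first series converges locally uniformly in $x,\la$ and $k\notin Z$. The convergence of the second is known \cite{C2}, and also follows from Proposition \ref{VAL} below.

For $X=q^{-x}$ and $\Lambda=q^\la$, the spherical and Whittaker series of \cite[\S3]{C2} are $\varrho(q,t)\Psi$ and $\varrho(q,0)\widetilde\Psi$. Here $\varrho$ is the constant of \cite[Theorem 4.2]{C2}. The global functions of that paper are these series divided by theta functions. Up to a $W_I$-invariant shift of $x$, the function $\Psi_I$ is the same series for $R_I$, and $\Psi_\emptyset=\theta(x+\la-\rho_k)$.

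The function $\Psi$ is symmetric in $x,\la$ and $W$-invariant in each. Cherednik's Shintani-type formula \cite{C1}, \cite[\S3.2]{C2} becomes
\begin{equation}\label{shin}
\Psi(b+\rho_k,\la)=\si(b+\rho_k)\,q^{-|b|^2/2}\,\theta(\la)P_b(\la),\qquad b\in B_+.
\end{equation}

\subsection{Harish-Chandra series}
Let $\pi$ run over the short roots, let $T_\pi g(x)=g(x+\pi)$, and put $E=\sum_\pi e_\pi$. The quasi-minuscule Macdonald operator is $\sum_\pi a_\pi(T_\pi-1)$, where
$$
a_\pi=\prod_{\al\in R}\ \prod_{0\le j<(\al^\vee,\pi)}
t_\al^{-1/2}\,\frac{1-t_\al q_\al^je_{-\al}}{1-q_\al^je_{-\al}}
=\sum_{\ga\in Q_+}a_{\pi,\ga}\,e_{-\ga},\qquad a_{\pi,0}=e_\pi(\rho_k).
$$
It has a unique formal eigenfunction $e_{\la-\rho_k}f$ with eigenvalue $E(\la)-E(\rho_k)$, where $f=\sum_{\be\in Q_+}\Gamma_\be(\la)e_{-\be}(x)$ and $\Gamma_0=1$. Its coefficients satisfy
\begin{equation}\label{rec}
\bigl(E(\la)-E(\la-\be)\bigr)\Gamma_\be=\sum_{\substack{\ga\in Q_+\\ 0\ne\ga\le\be}}\sum_\pi
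a_{\pi,\ga}\bigl(e_\pi(\la-\rho_k-\be+\ga)-1\bigr)\Gamma_{\be-\ga}.
\end{equation}
Set
$$
S=\prod_{\al>0}(q_\al t_\al^{-1}e_{-\al};q_\al)(-q_\al e_{-\al};q_\al),\qquad
L=\prod_{\al>0}(q_\al^2e_{2\al};q_\al^2).
$$

\begin{theorem}[Stokman]\label{STOK}
Let $k>0$. The series
$$G=S(x)L(\la)f(x,\la)=\sum_{\be\in Q_+}G_\be(\la)e_{-\be}(x)$$
has entire coefficients and converges normally on compact subsets of $\C^n\times\C^n$. As meromorphic functions,
\begin{equation}\label{cexp}
\Psi(x,\la)=\sum_{w\in W}\si(w\la)\,\theta(x+w\la-\rho_k)\,f(x,w\la).
\end{equation}
\end{theorem}

These are \cite[Theorem 1.1]{S2} and \cite[Theorem 4.6]{S1} for $B=P$; see also \cite[\S1.5]{S2}. The variables $z,\xi$ of \cite{S2} are $-x,-w_0\la$. For other $B$, average (\ref{cexp}) over the shifts of $x$ by $2\pi\imath a/\ep$, $a\in B^*/P^*$. We also regard $G,S,\si$ as functions of the coordinates $u_i=e_{-\al_i}(x)$.

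\begin{proposition}\label{ENT}
The function $G$ is holomorphic in $(u,\la,t)\in\C^n\times\C^n\times(\C^*)^r$. Every $\Psi_I$ extends to an entire function of $(x,\la,k)$, and (\ref{cexp}) holds for all $k$.
\end{proposition}

\begin{proof}
The $a_{\pi,\ga}$ are Laurent polynomials in $t$ of bounded degree, and $E$ does not involve $t$. By (\ref{rec}), $G_\be$ is a Laurent polynomial in $t$ of degree at most $C\hgt\be$. Its coefficients are entire in $\la$, by interpolation at points of $(0,1)^r$.

Fix a compact set of $\la$ and a number $s>0$. Consider the sets of $t\in[\frac14,\frac12]^r$ for which $|G_\be|\le j s^{-\hgt\be}$ on this compact set for all $\be$. They are closed, increase with $j$, and cover the cube by Theorem \ref{STOK}. So one of them has at least half of its measure.

By the Remez inequality \cite{BG}, a polynomial of degree $l$ that is bounded by $1$ on such a set is bounded by $C^l$ on a given compact subset of $\C^r$. Here $C$ depends only on the cube and on that subset. Therefore $|G_\be|\le j(C/s)^{\hgt\be}$ on compact subsets of $(\C^*)^r$, with $C$ independent of $s$. Since $s$ is arbitrary, the first claim follows.

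By analytic continuation, (\ref{cexp}) holds for $k\notin Z$. The right-hand side is meromorphic in $(x,\la,k)$, and its polar set contains no subspace $k=\mathrm{const}$. The left-hand side is holomorphic for $k\notin Z$. So $\Psi$ extends holomorphically outside an analytic set of codimension two, hence everywhere.

For general $I$, split (\ref{psi}) according to the class modulo $Q_I$ of the projection of $b$ to the span of $R_I$. Each part is a theta series in the orthogonal directions times a product over the components of $R_I$. Each factor is the series $\Psi$ of that component, restricted to one class modulo its root lattice. This is a finite combination of imaginary translates of the full series, so it is entire.
\end{proof}

\subsection{Polynomials of large degree}
Define $K_I(b,c)$ by the expansion
$$
U^IP_{I,b}=\sum_{c\le b}K_I(b,c)\,\chi_{I,c}\qquad(b,c\ \text{$I$-dominant}).
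$$
In particular, $P_b=\sum_cK(b,c)\chi_c$.

\begin{proposition}\label{KOST}
There is $\ka>0$, depending only on $R$ and $q$, such that
\begin{align*}
|K_I(b,c)|&\le Ce^{-\ka|b-c|}&&\text{for $I$-dominant }b,c,\\
|K(b,c)-K_I(b,c)|&\le Ce^{-\ka\,m_I(b)}&&\text{for dominant }b,c.
\end{align*}
These bounds are locally uniform in $t\notin Z$, and they hold at $t=0$.
\end{proposition}

\begin{proof}
Shifting $b$ and $c$ by a $W_I$-invariant weight does not change $K_I(b,c)$, so we may assume that $b$ is dominant. The point $x=b+\rho_k$ has coordinates $u(b)=(t_{\al_i}q_{\al_i}^{b_i})_i$. Put
$$
H(u,\la)=\frac{U(\la)\,G(u,\la)}{L(\la)\,S(u)\,\si(u)}\,.
$$
Comparing (\ref{shin}) with (\ref{cexp}) for $B=P$ gives
\begin{equation}\label{weyl}
A(\la)P_b(\la)=\sum_{w\in W}\sgn(w)\,e_{b+\rho}(w\la)\,H(u(b),w\la).
\end{equation}
For $t\notin Z$, the function $H$ is holomorphic when $u$ is near the compact closure of $\{u(b)\}$ and all $|(\la^\circ,\al^\vee)|<1$. It depends on $\la$ only through the $e_{\al_i}(\la)$. Hence $H=\sum_{\ga\in Q}H_\ga(u)e_{-\ga}(\la)$, where $H_\ga$ and its gradient are $O(e^{-\ka|\ga|})$.

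Let $u^I(b)$ be $u(b)$ with the coordinates outside $I$ replaced by zero. By (\ref{weyl}),
$$
K(b,c)=\sum_{w\in W}\sgn(w)H_{b+\rho-w(c+\rho)}(u(b)).
$$
Let $K'_I(b,c)$ be the same sum over $W_I$, with $u^I(b)$ in place of $u(b)$. For $w\in W_I$ and $I$-dominant $c$, we have $|b+\rho-w(c+\rho)|\ge|b-c|$. For $w\notin W_I$ and dominant $c$, some root outside $R_I$ separates $b+\rho$ from $w(c+\rho)$, so their distance is at least $m_I(b)/C$. Also $|u(b)-u^I(b)|\le Cq^{m_I(b)}$. Thus both bounds hold for $K'_I$.

We claim that $K'_I=K_I$. By analyticity in $t$, we may take $k>0$. The $K'_I(b,c)$ are the coefficients of $e_{c+\rho}$ in the $W_I$-antisymmetric function
$$
Y(\la)=\sum_{w\in W_I}\sgn(w)\,e_{b+\rho}(w\la)H(u^I(b),w\la)
$$
on the compact torus. Let $\om=\sum_{i\notin I}\om_i$, and call $(\mu-b-\rho,\om)$ the level of $e_\mu$. Since $K'_I(b,c)=\lim_{s\to\infty}K(b+s\om,c+s\om)$, we have $K'_I(b,b)=1$, and $K'_I(b,c)=0$ unless $c\le b$. So $Y$ has levels $\le0$.

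By orthogonality, the coefficient of $e_{c+\rho}$ in $AP_b/UU^*$ vanishes for dominant $c\not\ge b$. Replace $b,c$ by $b+s\om,c+s\om$ and pass to the limit in (\ref{weyl}), as above. The coefficient of $e_{c+\rho}$ in $Y/UU^*$ therefore vanishes for $I$-dominant $c\not\ge b$. So $Y/UU^*$ has levels $\ge0$.

Now consider the identity
$$
\frac{Y}{U^I\,U_IU_I^*}=\frac{Y}{UU^*}\,(U^I)^*.
$$
The left-hand side has levels $\le0$, and the right-hand side has levels $\ge0$. Hence $Y=U^IY_0$, where $Y_0$ is the level zero part of $Y$. Moreover, $Y_0/U_IU_I^*$ is the level zero part of $Y/UU^*$. Thus $Y_0/(e_\rho D_I)$ has the triangularity and orthogonality that define $P_{I,b}$. This proves the claim.

Finally, take all $t_\al$ equal to $\tau$. The $K_I(b,c)$ are holomorphic for $|\tau|<1$, so the bounds on $|\tau|=1/2$ imply those at $\tau=0$.
\end{proof}

Fix a small $\de>0$. For $x^\circ\in\Ch$, let $J(x)=\{j:x^\circ_j<\de\}$. For a $W_I$-invariant holomorphic function $g$ of the $e_b$, $b\in P$, put
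\begin{equation}\label{bracket}
[g](x)=\sum_{v\in W_{I\cap J}\backslash W_J}\si^I(vx)\,g(vx),\qquad J=J(x).
\end{equation}
For small $\de$, we have $(vx^\circ,\al^\vee)>-1$ for $\al>0$ and $v\in W_J$. So the only poles of the terms near $x$ are the zeros of $D_J$. They cancel, because $A\cdot[g]$ is $W_J$-antisymmetric. The sum is always understood by continuity. Let $d(b)$ be the distance from $b$ to $\Ch$.

\begin{proposition}\label{VAL}
For sufficiently small $\de$, there is $\ka>0$ such that for all $x$ with $x^\circ\in\Ch$,
\begin{align*}
|[P_{I,b}](x)|&\le Ce^{Cd(b)}\,e_b(x^\circ)\,p(b,x^\circ)&&\text{for $I$-dominant }b,\\
|P_b(x)-[P_{I,b}](x)|&\le Ce^{-\ka\,m_I(b)}\,e_b(x^\circ)\,p(b,x^\circ)&&\text{for dominant }b.
\end{align*}
The bounds are locally uniform in $t\notin Z$, and they hold at $t=0$. Neither $\ka$ nor the range of $\de$ depends on $t$.
\end{proposition}

\begin{proof}
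Put $\psi_\mu=A^{-1}\sum_{v\in W_J}\sgn(v)e_{v\mu}$. Let $W'$ be the set of elements $w$ that are shortest in $W_Jw$. The Weyl character formula gives
\begin{equation}\label{split}
[P_{I,b}]=\sum_{c\le b}K_I(b,c)\sum_{w\in W'\cap W_I}\sgn(w)\,\psi_{w(c+\rho)}.
\end{equation}
For $I=\{1,\dots,n\}$, this is an expansion of $P_b$.

Take an $I$-dominant $c$ and $w\in W'\cap W_I$. Let $s=\max\{c_i:w\om_i\ne\om_i\}$, with $s=0$ for $w=1$. We claim that
\begin{equation}\label{piece}
|\psi_{w(c+\rho)}(x)|\le C(1+d(c))^Ne^{C_1\de\,d(c)}\,e^{-\ep\de s/2}\,e_c(x^\circ)\,p(c,x^\circ),
\end{equation}
where $C_1$ does not depend on $\de$.

Write $c+\rho=\mu-\eta$, where $\mu=\rho+\sum_i\max(c_i,0)\om_i$. Then $w\eta=\eta$ and $|\eta|\le Cd(c)$. The left-hand side of (\ref{piece}) is either zero or $|\chi_{J,\nu}(x)/D^J(x)|$, where $\nu+\rho=v(w\mu-\eta)$ for some $v\in W_J$ and $\nu$ is $J$-dominant. Since $|D^J(x)|\ge1/C$, Lemma \ref{CHAR} bounds it by $Ce_\nu(x^\circ)p(\nu,x^\circ)$.

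Each $w\om_i$ is $J$-dominant. If $w\om_i\ne\om_i$, then $\om_i-w\om_i\in Q_+$ must involve some $\al_j$ with $j\notin J$; otherwise we would have $|\om_i|>|w\om_i|$. So $(\om_i-w\om_i,x^\circ)\ge\de$, and
$$
(vw\mu,x^\circ)\le(w\mu,x^\circ)\le(\mu,x^\circ)-\de s.
$$
Also $|v^{-1}x^\circ-x^\circ|\le C\de$, with $C$ depending only on $R$. Hence $(\nu,x^\circ)\le(c,x^\circ)-\de s+C\de|\eta|$. Since $\nu+\rho$ and $\mu$ are both $J$-dominant,
$$
|\nu+\rho-\mu|\le|w\mu-\eta-\mu|\le C(1+s)+|\eta|.
$$
Now (\ref{piece}) follows from (\ref{slow}).

For $c\le b$, we have $e_c(x^\circ)\le e_b(x^\circ)$ and $d(c)\le d(b)+|b-c|$. Choose $\de$ so that $C_1\de$ is less than half the exponent of Proposition \ref{KOST}. Then the $c$-th term of (\ref{split}) is at most
$$Ce^{Cd(b)}e^{-\ka|b-c|}\,e_b(x^\circ)\,p(b,x^\circ).$$
This gives the first bound.

For the second, put $m=m_I(b)$ and fix a large constant $C_0$. In the expansions of $P_b$ and $[P_{I,b}]$, the terms with $|b-c|\ge m/C_0$ are within the error. The remaining $I$-dominant $c$ are dominant and satisfy $m_I(c)\ge m/2$. For them, $K(b,c)-K_I(b,c)=O(e^{-\ka m})$. The terms of $P_b$ with $w\notin W_I$ have $s\ge m/2$, so they too are within the error, by (\ref{piece}).
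\end{proof}

\section{Harmonic analysis topics}

\subsection{Growth estimates and asymptotic formulas}
By $W$-invariance, it suffices to consider $x^\circ,\la^\circ\in\Ch$. Put
$$
M(x,\la)=q^{-|x^\circ+\la^\circ-\rho_k^\circ|^2/2}\prod_{\al>0}
\frac{(1+(x^\circ,\al))\,(1+(\la^\circ,\al))}{1+(x^\circ,\al)(\la^\circ,\al)}\,.
$$

\begin{theorem}\label{MAIN}
For every sufficiently small $\de>0$ there is $\ka>0$ such that the following holds for all $k\in\C^r$ and all $x,\la\in\C^n$ with $x^\circ,\la^\circ\in\Ch$. The constant $C$ is independent of $x,\la$ and locally bounded in $k$.

(i) $|\Psi(x,\la)|\le CM(x,\la)$.

(ii) If $k>0$ and $x,\la$ are real, then $\Psi(x,\la)\asymp M(x,\la)$.

(iii) For every proper subset $I$ with $m=m_I(x^\circ+\la^\circ)\ge1$,
\begin{equation}\label{asym}
\Bigl|\Psi(x,\la)-\sum_{v,w}\si^I(vx)\,\si^I(w\la)\,\Psi_I(vx,w\la)\Bigr|
\le Ce^{-\ka m}M(x,\la).
\end{equation}
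Here $v\in W_{I\cap J(x)}\backslash W_{J(x)}$ and $w\in W_{I\cap J(\la)}\backslash W_{J(\la)}$, and the poles of the terms cancel as in (\ref{bracket}).
\end{theorem}

\begin{proof}
First let $k\notin Z$. Put $\ze=x^\circ+\la^\circ$ and $\ze'=\ze-\rho_k^\circ$. Checking one root at a time, we find that
$$M\asymp q^{-|\ze'|^2/2}\,p(\ze,x^\circ)\,p(\ze,\la^\circ).$$
The double sum in (\ref{asym}) is the series (\ref{psi}) with $P_{I,b}$ replaced by $[P_{I,b}]$ in both variables. Next,
$$
|q^{|b|^2/2+(b,\rho_k)}|\,e_b(x^\circ)e_b(\la^\circ)
=q^{(|b-\ze'|^2-|\ze'|^2)/2}\le Cq^{-|\ze'|^2/2}q^{|b-\ze|^2/4}.
$$
The $h_{I,b}$ are bounded, and $d(b)\le|b-\ze|$. By Proposition \ref{VAL} and (\ref{slow}), the $b$-th term of this series, or of the series for $\Psi$, is at most $CMq^{|b-\ze|^2/8}$. This proves (i).

It also shows that the terms with $|b-\ze|\ge m/C_0$ are within the error in (iii). For large $C_0$, the remaining $I$-dominant $b$ are dominant, with $m_I(b)\ge m/2$. For them, $h_b-h_{I,b}=O(q^{m/2})$. By Proposition \ref{VAL}, the corresponding terms of the two series differ by at most $Ce^{-\ka m}Mq^{|b-\ze|^2/8}$. This proves (iii).

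For (ii), all terms of (\ref{psi}) are positive and $h_b\ge1/C$. Keep one $b\in B_+$ at a bounded distance from $\ze$, and apply Lemmas \ref{POS} and \ref{CHAR}.

Now let $k_0\in Z$. Choose a small complex disc centered at $k_0$ whose boundary avoids $Z$. Fix $x,\la$, and multiply the functions estimated in (i) and (iii) by $q^{-(\ze,\rho_k)}$. The products are entire in $k$, by Proposition \ref{ENT}. On the disc, $|q^{-(\ze,\rho_k)}|M$ is independent of $k$ up to a factor bounded uniformly in $x,\la$. So the maximum principle carries the estimates from the boundary to $k_0$. Small translates of the disc give local uniformity.
\end{proof}

For $I=\emptyset$ and $x^\circ,\la^\circ$ at a positive distance from the walls, the main term is $\si(x)\si(\la)\theta(x+\la-\rho_k)$. This contains the spherical limits of \cite[Theorems 4.1, 4.2]{C2}. Along a wall, we obtain the following.

\begin{corollary}
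Let $\la^\circ$ be strictly dominant, and let $x,k$ be arbitrary. If $c\in B_+$ is orthogonal to $R_I$ and $m_I(c)\to\infty$, then
$$
q^{|c|^2/2}\,e_{-c}(x+\la-\rho_k)\,\Psi(x+c,\la)\ \longrightarrow\ \si^I(\la)\,\Psi_I(x,\la)
$$
exponentially fast in $m_I(c)$.
\end{corollary}

\begin{proof}
By $W_I$-invariance, we may assume that $x^\circ$ is $I$-dominant. For small $\de$ and large $m_I(c)$, we have $J(\la)=\emptyset$ and $J(x+c)\subset I$. So the sum in (\ref{asym}) has one term, and $\si^I(x+c)=1+O(q^{m_I(c)})$. Shifting $b$ by $c$ in (\ref{psi}) gives
$$\Psi_I(x+c,\la)=q^{-|c|^2/2}e_c(x+\la-\rho_k)\,\Psi_I(x,\la).$$
Finally, $M(x+c,\la)\asymp q^{-|c|^2/2}|e_c(x+\la-\rho_k)|$.
\end{proof}

\noindent\textbf{The Whittaker case.} Now let $x\in\C^n$ be arbitrary and $\la^\circ\in\Ch$. Let $\ze$ be the point of $\Ch$ nearest to $x^\circ+\la^\circ$, and put $\widetilde M=q^{-|\ze|^2/2}p(\ze,\la^\circ)$.

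\begin{theorem}\label{WHIT}
We have $|\widetilde\Psi|\le C\widetilde M$, and $\widetilde\Psi\asymp\widetilde M$ for real $x,\la$. If $m=m_I(\ze)\ge1$, then, with $\de$ and $w$ as in Theorem \ref{MAIN},
$$
\Bigl|\widetilde\Psi(x,\la)-\sum_w\overline\si^{\,I}(w\la)\,\widetilde\Psi_I(x,w\la)\Bigr|
\le Ce^{-\ka m}\widetilde M.
$$
\end{theorem}

\begin{proof}
Put $\ze'=x^\circ+\la^\circ$. Then $\ze-\ze'=\sum_is_i\al_i$, with $s_i\ge0$ and $s_i\ze_i=0$. We have
$$
q^{|b|^2/2}e_b(\ze')=q^{-|\ze|^2/2}\,q^{|b-\ze|^2/2}\,q^{(b,\ze-\ze')}.
$$
The last factor is at most $1$ for dominant $b$. If $m>0$, then $s_i=0$ for $i\notin I$, so the same is true for $I$-dominant $b$. The proofs of (i) and (iii) above now apply, with Proposition \ref{VAL} used at $t=0$ and only for $\la$. For the lower bound, keep $b=\sum_il\lfloor\ze_i/l\rfloor\om_i$, where $l=|P/Q|$. For this $b$, the last factor equals $1$.
\end{proof}

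\subsection{Bounded spherical functions}
Let $k>0$. By (\ref{shin}), $\Psi(x,\rho_k)=\si(\rho_k)\theta(x)$. The normalized spherical function is
$$\varphi_\la(x)=\Psi(x,\la)/\Psi(x,\rho_k).$$

\begin{corollary}\label{HJ}
The function $\varphi_\la$ is bounded on $\R^n$ if and only if $\Re\la$ lies in the convex hull of $W\rho_k$. In that case, $|\varphi_\la|\le1$.
\end{corollary}

\begin{proof}
For real $x$, Lemma \ref{POS} shows that $\Psi(x,\la)$ is a positive combination of the $e_b(\la)$. So $|\Psi(x,\la)|\le\Psi(x,\la^\circ)$, and the right-hand side is convex and $W$-invariant in $\la^\circ$. This proves the sufficiency and the bound.

Suppose that $\la^\circ\in\Ch$ is outside the hull. Then $(\la^\circ-\rho_k,y)>0$ for some strictly dominant $y$. Choose $\de$ so that $J=J(\la)=\{j:\la^\circ_j=0\}$, and take $I=\emptyset$. For $x$ deep in the chamber, the main term of (\ref{asym}) is $\si(x)T(x)$, where
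$$
T(x)=\sum_{w\in W_J}\si(w\la)\,\theta(x+w\la-\rho_k).
$$

We check that $T\not\equiv0$. Otherwise the functional $g\mapsto\sum_{w\in W_J}(\si g)(w\la)$, extended by continuity in $\la$, vanishes on all $e_b$, $b\in B$. It depends only on finitely many jets of $g$ on the torus $\mathrm{Hom}(B,\C^*)$. So it also vanishes on $g=D^J/U$, which is holomorphic at the points $w\la$. But its value there is $\sum_{w\in W_J}D_J(w\la)^{-1}=1$.

Choose a real $x$ with $T(x)\ne0$. For $c\in B$,
$$T(x+c)/\theta(x+c)=e_c(\la^\circ-\rho_k)\,g(c),$$
where $g\ne0$ is a finite sum of polynomials times unitary characters of $B$. A finite combination of translates of $g$ is a unitary character. Hence $|g(c)|\ge1/C$ at some point of every ball of a fixed radius. Take such $c$ near $sy$, with $s\to\infty$. The error in (\ref{asym}), divided by $\theta(x+c)$, is $o(e_c(\la^\circ-\rho_k))$. So $\varphi_\la(x+c)$ is unbounded.
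\end{proof}

This corrects Corollary 4.4 of \cite{C2}, whose region $0<\la^\circ_i\le k_{\al_i}$ is too small for $n\ge2$. The bound $n$ given there for the degree of the polynomial factor should be $N$. Indeed, Theorem \ref{MAIN}(ii) gives $\Psi(x,0)\asymp\theta(x-\rho_k)\prod_{\al>0}(1+(x,\al))$ on $\Ch$.

\subsection{The limit $q\to1$}
The Heckman--Opdam function \cite[Part I, Ch.~4]{HS}, in its unnormalized form, is the analytic continuation of
\begin{gather*}
\widetilde F(z,\la,k)=\sum_{w\in W}\widetilde c(w\la,k)\sum_{\be\in Q_+}
\Gamma^0_\be(w\la)\,e^{(w\la-\rho_k-\be,\,z)},\\
\widetilde c(\la,k)=\prod_{\al>0}\frac{\Gamma((\la,\al^\vee))}{\Gamma((\la,\al^\vee)+k_\al)}\,,
\end{gather*}
from generic $\la$ and strictly dominant $z^\circ$. Here $\Gamma^0_0=1$ and
\begin{equation}\label{rec0}
(2\la-\be,\be)\,\Gamma^0_\be=2\sum_{\al>0}k_\al\sum_{l\ge1}
(\la-\rho_k-\be+l\al,\al)\,\Gamma^0_{\be-l\al}.
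\end{equation}
The hypergeometric function is $F=\widetilde F/\widetilde c(\rho_k,k)$. Let
$$\Omega=\{y\in\R^n:\ |y|<|y-2\pi a|\ \text{ for all }0\ne a\in B^*\}.$$
For $B=P$, this is the set where all $|(y,\al)|<2\pi$.

\begin{theorem}\label{LIMIT}
As $q=e^{-\ep}\to1$,
$$
F_\ep(z,\la,k):=\prod_{\al>0}(1-q_\al)^{k_\al}\,
\frac{\Psi(z/\ep,\la)}{\theta(z/\ep)}\ \longrightarrow\ \widetilde F(z,\la,k)
$$
locally uniformly in $z\in\R^n+\imath\Omega$, $\la\in\C^n$ and $k\in\C^r$. In particular, if $\widetilde c(\rho_k,k)\ne0$, then $\Psi(z/\ep,\la)/\Psi(z/\ep,\rho_k)\to F(z,\la,k)$.
\end{theorem}

Since $F_\ep$ is $2\pi\imath B^*$-periodic, this determines the limit for all $z$ outside the boundaries of the translates of the tube.

\begin{proof}
Let $z$ range over a compact subset of the tube. By Poisson summation, $\theta(z/\ep)$ is a constant times $\ep^{-n/2}\sum_{a\in B^*}e^{(z-2\pi\imath a,\,z-2\pi\imath a)/2\ep}$. The term $a=0$ dominates. So for small $\ep$ and bounded $\mu$,
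\begin{equation}\label{theta}
|\theta(z/\ep)|\ge e^{-C/\ep},\qquad \theta(z/\ep+\mu)/\theta(z/\ep)\to e^{(\mu,z)}.
\end{equation}
Until the last step, $(\la,k)$ ranges over a compact set that avoids the locally finite family of hyperplanes
$$
(\la,\al^\vee)\in\Z,\qquad 2(w\la,\be)=|\be|^2\ \ (0\ne\be\in Q_+),\qquad
(\rho_k,\al^\vee)\in\Z_{\le0}\ \ (\al>0).
$$
All constants in this proof are independent of $\ep$. The standard limit $\Gamma_q\to\Gamma$ gives $\prod(1-q_\al)^{k_\al}\si(w\la)\to\widetilde c(w\la,k)$.

\smallskip
\noindent\textbf{A crude bound.} We have $|1-t_\al|\le C\ep$, and $|1-q_\al^l\xi_\al|\ge\ep/C$ for $l\ge0$. So each fold contributes a bounded factor to (\ref{ry}), and $|P_b(z/\ep)|$ and $|P_b(\la)|$ are at most $C^{1+|b|}$. Likewise $|h_b|\le\prod_{j\ge0}(1+Cq^j)^{2N}\le e^{C/\ep}$. Summing (\ref{psi}) and using (\ref{theta}), we get
\begin{equation}\label{crude}
|F_\ep|\le e^{C/\ep}.
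\end{equation}

\smallskip
\noindent\textbf{Away from the walls.} Let $\|\be\|=\max_\pi(\pi,\be)\asymp\hgt\be$, where $\pi$ again runs over the short roots. Write $\sum_\pi(\pi,y)^2=c_0|y|^2$. For $0\ne\be\in Q_+$ and small $\ep$,
$$
|E(\la)-E(\la-\be)|\ge(\cosh\ep\|\be\|-1)/C.
$$
For any finite set of $\be$, this holds because the difference divided by $\ep^2$ tends to $\frac{c_0}2(2\la-\be,\be)\ne0$. For $\|\be\|$ larger than a constant, it follows from $|E(\la)-E(0)|\le C\ep^2$ and
$$
\Re E(\la-\be)-E(0)\ge\tfrac12\bigl(\cosh\ep(\|\be\|-C)-1\bigr)-C\ep^2.
$$

Each factor of $a_\pi$ has the form $t_\al^{\mp1/2}\bigl(1+(1-t_\al^{\pm1})\sum_{l\ge1}(q_\al^{\pm j}e_{-\al})^l\bigr)$, with $\al>0$ and $j\le1$. Hence, for $\ga\ne0$,
\begin{align*}
|a_{\pi,\ga}|&\le C\ep\,(\hgt\ga)^Ce^{C\ep\hgt\ga},\\
|e_\pi(\la-\rho_k-\be+\ga)-1|&\le C(\hgt\ga)\,e^{C\ep\hgt\ga}\,(e^{\ep\|\be\|}-1).
\end{align*}
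Since $(e^s-1)/(\cosh s-1)\le2+2/s$, the recurrence (\ref{rec}) gives
$$
|\Gamma_\be|\le C\Bigl(\ep+\frac1{\hgt\be}\Bigr)
\sum_{\ga\ne0}(\hgt\ga)^Ce^{C\ep\hgt\ga}\,|\Gamma_{\be-\ga}|.
$$
For $0<d\le1$, put $g_j=e^{-dj/2}\sum_{\hgt\be=j}|\Gamma_\be|$. There is a constant $\ell\ge1$ such that, for $\ep\le d/C$,
$$
g_j\le Cd^{-\ell}(\ep+1/j)\max_{i<j}g_i .
$$
If $\ep\le d^\ell/2C$, the maximum stops growing at $j=2Cd^{-\ell}$. So in this range of $\ep$,
\begin{equation}\label{gang}
\sum_{\be}|\Gamma_\be|\,e^{-d\hgt\be/2}\le\exp(Cd^{-\ell-1}),
\end{equation}
after replacing $d$ by $d/2$ in the definition of $g_j$ and adjusting $C$. The same holds for each $w\la$.

Coefficientwise, we have
$$a_\pi=1+\frac\ep2\sum_{\al>0}k_\al(\al,\pi)\frac{1+e_{-\al}}{1-e_{-\al}}+O(\ep^2).$$
So (\ref{rec}) divided by $\ep^2$ tends to a multiple of (\ref{rec0}), and $\Gamma_\be\to\Gamma^0_\be$. Together with (\ref{cexp}), (\ref{theta}) and (\ref{gang}), this gives $F_\ep\to\widetilde F$ when $z^\circ$ is strictly dominant.

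\smallskip
\noindent\textbf{Crossing the walls.} Let $d(z)=\min(1,\min_{\al}|(z^\circ,\al)|)$. The function $F_\ep$ is $W$-invariant in $z$. Use (\ref{cexp}) and (\ref{gang}) if $\ep\le d(z)^\ell/C$, and (\ref{crude}) otherwise. In both cases,
$$
\phi(z):=\log^+|F_\ep(z)|\le C\,d(z)^{-\ell-1}.
$$
For $s=1/(2\ell+2)$, the integrals of $\phi^s$ over small balls are therefore bounded uniformly in $\ep$.

The function $\phi$ is continuous, nonnegative and subharmonic. For such a function, $\phi^s$ at the center of a ball is at most $C\int\phi^s$, where $C$ depends on $s$, $n$ and the radius. This is the Hardy--Littlewood inequality (see \cite{FS}), whose proof we recall. Let the maximum of $\mathrm{dist}(\cdot,\text{boundary})^{2n/s}\phi$ be attained at $z_*$, at distance $2a$ from the boundary. Then $\phi\le2^{2n/s}\phi(z_*)$ within distance $a$ of $z_*$. The mean value inequality gives $\phi(z_*)\le Ca^{-2n}\phi(z_*)^{1-s}\int\phi^s$, which bounds the maximum.

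Thus $F_\ep$ is locally bounded in the whole tube, uniformly in $\ep$, for $(\la,k)$ off the excluded hyperplanes. It is entire in $(\la,k)$ by Proposition \ref{ENT}, so the maximum principle removes this restriction. Vitali's theorem now extends the convergence to $(\R^n+\imath\Omega)\times\C^n\times\C^r$. The last claim follows by also taking $\la=\rho_k$.
\end{proof}

\end{document}
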